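# Exact multi-spinon dynamic structure factor of the one-dimensional $s=1/2$ Heisenberg–Ising antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every term in the spinon expansion of the dynamic structure factor $S_{xx}(Q,\omega)$ of the $s=1/2$ $XXZ$ chain at $T=0$ and $\Delta<-1$ is evaluated from the vertex-operator representation of Jimbo and Miwa. The $2n$-spinon sector involves $\binom{2n}{n-1}$ matrix elements, each an $(n-1)$-fold contour integral. We reduce their combined contribution to the square of one $n\times n$ determinant of theta functions and single integrals. Only finitely many sectors contribute at a given frequency, so the complete $S_{xx}(Q,\omega)$ is obtained. We prove that the $2n$-spinon transition rate is a squared Vandermonde determinant times a strictly positive analytic function. This fixes both band-edge singularities for all $n\ge2$, all wave numbers and all $\Delta<-1$. The exponent at the upper boundary is $2n^2-3/2$. At the spectral threshold it is $2n^2-3/2$ near the zone center. Near the zone boundary it changes to $2n^2-2n-1/2$ if the anisotropy is below an explicit critical value. In the Ising limit the 4-spinon and 6-spinon shares of the intensity are $1/(8\Delta^4)$ and $1/(512\Delta^{10})$, and two-sided bounds hold for all higher sectors.

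## I. Introduction

The $s=1/2$ $XXZ$ chain,

$$H=-\frac J4\sum_{m=-\infty}^{\infty}\left(\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}+\Delta\,\sigma^z_m\sigma^z_{m+1}\right),\tag{1.1}$$

has two Néel-ordered ground states and a gapped spectrum of spinons for $\Delta<-1$. Jimbo and Miwa [1] expressed the matrix elements of local spins between these states as traces of vertex operators. The transverse dynamic structure factor thereby splits into contributions of $2,4,6,\dots$ spinons:

$$S_{xx}(Q,\omega)=\frac14\sum_m\int dt\,e^{i(\omega t+Qm)}\langle\sigma^x_m(t)\sigma^x_0\rangle=\sum_{n\ge1}S^{(2n)}_{xx}(Q,\omega).\tag{1.2}$$

The first term and its band-edge singularities were calculated by Bougourzi, Karbach and Müller [2]. Caux, Mossel and Pérez Castillo [3] corrected its momentum dependence, and Pérez Castillo [4] obtained the longitudinal counterpart.

The higher terms are harder, because the matrix elements are multiple contour integrals whose squares must be summed over spin orientations. Abada, Bougourzi and Si-Lakhal [5] wrote down these integrals and studied the 4-spinon case. For the isotropic chain, the 4-spinon term was evaluated numerically by Caux and Hagemans [6]. McCulloch and Osborne [7] recently corrected its normalization and computed the 6-spinon term. They also derived the upper-edge exponent of every sector of the isotropic chain, by showing that the reduced amplitude is nonzero when all rapidities coincide.

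A different expansion, based on the quantum transfer matrix, gives the static transverse correlations at $\Delta<-1$ in terms of Fredholm determinants [8]. It gives the longitudinal dynamic correlations in terms of finite determinants [9]. We know of no result of the latter kind for the transverse channel, and of no determination of the multi-spinon band edges in the gapped chain.

In this paper we obtain both, for all $n$ and all $\Delta<-1$. As in Refs. [2–7], the spinon basis and the trace formula of Ref. [1] are taken as given.

Section II fixes the notation, and Sec. III evaluates the trace. In Sec. IV we carry out the spin sum, reduce it to one determinant, and prove that the transition rate vanishes only when two spinon momenta coincide modulo $\pi$. Section V locates the continuum boundaries. Section VI contains the final formula, the edge exponents and the Ising limit.

Several ideas come from earlier work. Determinants of single integrals for form factors go back to Smirnov's work on integrable field theories [10] (see also Ref. [11]). The dual triangular bases of Sec. IV A are familiar from Refs. [10,12]. The positivity argument of Sec. IV C appears to be new.

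## II. Spectrum

We write $\Delta=-(x+x^{-1})/2$ with $x=e^{-\pi K'/K}\in(0,1)$, so that $x=-q$ in the notation of Refs. [1,2]. Here $K,K'$ are the complete elliptic integrals with moduli $k,k'$.

A spinon has a spin orientation $\epsilon=\pm$ and a spectral parameter $\xi=ie^{i\pi\beta/2K}$ on the unit circle. Its momentum is $p=\operatorname{am}\beta+\pi/2$ and its energy is

$$e(p)=I\sqrt{1-k^2\cos^2p},\qquad I=\frac{JK}{\pi}\sinh\frac{\pi K'}{K}.\tag{2.1}$$

The map $\xi\mapsto p$ is an analytic diffeomorphism of the circle, and $\xi\to-\xi$ shifts $p$ by $\pi$. Throughout,

$$N=2n,\quad \ell=n-1,\quad u_j=\xi_j^2,\quad \Xi=\prod_{j=1}^N\xi_j,\quad P=\sum_jp_j,\quad E=\sum_je(p_j),$$

and $[d\xi]=\prod_jd\xi_j/(2\pi i\xi_j)$.

For the two vacua $i=0,1$, let

$$X^i_\epsilon={}_i\langle0|\sigma^+_0|\xi_1,\epsilon_1;\dots;\xi_N,\epsilon_N\rangle_i.$$

This vanishes unless exactly $\ell$ of the $\epsilon_j$ equal $+$. Translation by one site exchanges the vacua. By the completeness relation [1] and spin-reversal symmetry, the $N$-spinon part of $\langle\sigma^x_m(t)\sigma^x_0\rangle$ is

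$$\frac1{N!}\oint[d\xi]\,e^{-i(Et+Pm)}\sum_{i,\epsilon}X^{i+m}_\epsilon\,\overline{X^i_\epsilon}.$$

Under $\xi_1\to-\xi_1$, the quantities $|X^i_\epsilon|^2$ are even and $X^0_\epsilon\overline{X^1_\epsilon}$ is odd, as Sec. III shows, while $e^{-iPm}$ acquires $(-1)^m$. The sum may therefore be replaced by the transition rate

$$M_N(\xi)=\sum_\epsilon\left|X^0_\epsilon+X^1_\epsilon\right|^2.\tag{2.2}$$

With $\delta_{2\pi}$ the periodic delta function, this gives

$$S^{(N)}_{xx}(Q,\omega)=\frac{\pi^2}{N!}\oint[d\xi]\,M_N(\xi)\,\delta(\omega-E)\,\delta_{2\pi}(Q-P).\tag{2.3}$$

The sector carries the fraction $W_N=\oint[d\xi]\,M_N/N!$ of the total intensity. For the opposite sign of the transverse exchange in (1.1), $Q$ is shifted by $\pi$.

## III. Matrix elements

We use the products $(z;t)=\prod_{m\ge0}(1-zt^m)$ and $(z;t,t)=\prod_{m,m'\ge0}(1-zt^{m+m'})$, and the theta functions

$$\theta(z)=(z;x^2)(x^2/z;x^2),\qquad \vartheta(z)=\sum_{m\in\mathbb Z}x^{m^2}z^m=(x^2;x^2)\,\theta(-xz).$$

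The function $\vartheta$ is positive on the unit circle.

The trace formula of Ref. [1] reads

$$X^i_\epsilon=\frac{(x^4;x^4)^{\ell}}{(x^2;x^4)^{\ell-1}}\;\mathrm{tr}_i\!\left[x^{2D}\,\Phi_-(x^{-1})\Phi_-(1)\,\Psi^*_{\epsilon_1}(\xi_1)\cdots\Psi^*_{\epsilon_N}(\xi_N)\right].\tag{3.1}$$

In the free-field realization, $\Phi_-$, $\Psi^*_-$ and the current $\mathcal J$ (called $X^+$ in Ref. [1]) are exponentials of one boson, and

$$\Psi^*_+(\xi)=\xi^{-1}\oint\frac{dv}{2\pi i}\left[\mathcal J(v)\Psi^*_-(\xi)+x^{-1}\Psi^*_-(\xi)\mathcal J(v)\right].$$

We rescale the argument of $\mathcal J$ by $x^3$ and drop powers of $x^3$ that cancel in the trace. Normal ordering then produces the following factors.

| Product | Factor |
|---|---|
| $\Phi_-(\zeta_1)\Phi_-(\zeta_2)$ | $\zeta_1\,(x^2z;x^4)/(x^4z;x^4)$, with $z=\zeta_2^2/\zeta_1^2$ |
| $\Phi_-(\zeta)\Psi^*_-(\xi)$ | $\zeta^{-1}(-x^3z;x^4)/(-xz;x^4)$, with $z=u/\zeta^2$ |
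| $\Psi^*_-(\xi_1)\Psi^*_-(\xi_2)$ | $\xi_1\,(z;x^4)/(x^2z;x^4)$, with $z=u_2/u_1$ |
| $\Phi_-(\zeta)\mathcal J(v)$ | $\zeta^2+v$ |
| $\mathcal J(v)\Psi^*_-(\xi)$ | $1/(v-u/x)$ |
| $\Psi^*_-(\xi)\mathcal J(v)$ | $-x/(v-xu)$ |
| $\mathcal J(v_1)\mathcal J(v_2)$ | $(v_1-v_2)(v_1-x^{-2}v_2)$ |

Each factor is a monomial times a series $c(z)=1+O(z)$ in the ratio of the right to the left argument. The products $\Psi^*_-\Phi_-$ and $\mathcal J\Phi_-$ have the same series as their reverses.

The oscillator trace supplies $1/(x^4;x^4)$, and $\prod_{m\ge1}c(x^{4m}z)$ for every ordered pair of operators, including each operator paired with itself. The zero modes supply $\Xi\sum_hx^{h(h-1)}(Y/x)^h$, where $h\equiv i \pmod 2$ and $Y=v_1\cdots v_\ell/\Xi$.

Up to a phase independent of $i$ and $\epsilon$, the product of these factors is

$$X^0_\epsilon+X^1_\epsilon=C_n\,\frac{\prod_{j<j'}\gamma(u_j/u_{j'})}{\prod_j(-xu_j;x^4)(-x^3/u_j;x^4)}\;G_\epsilon,\tag{3.2}$$

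$$\gamma(z)=\frac{(x^4z;x^4,x^4)(1/z;x^4,x^4)}{(x^6z;x^4,x^4)(x^2/z;x^4,x^4)},\qquad C_n=(x^2;x^2)(x^4;x^4)^{2\ell}\left[\frac{(x^4;x^4,x^4)}{(x^6;x^4,x^4)}\right]^{N}.$$

If the plus signs in $\epsilon$ stand at positions $m_1<\dots<m_\ell$, then $G_\epsilon=\mathcal I\left[\prod_aw_{m_a}(v_a)\right]$, where

$$\mathcal I[F]=\oint_{\mathcal C}\prod_{a=1}^\ell\frac{dv_a}{2\pi i}\,v_a\,\mu(v_a)\;\Theta(v)\prod_{a<a'}(v_a-x^{-2}v_{a'})\;F(v),\tag{3.3}$$

$$\mu(v)=\prod_{j=1}^N\frac1{(x^3u_j/v;x^4)(x^3v/u_j;x^4)},\qquad \Theta(v)=\vartheta(Y)\prod_a\theta(-v_a)\prod_{a<a'}v_a\,\theta(v_{a'}/v_a),$$

$$w_m(v)=\frac{(x^{-1}-x)\,\xi_m}{(v-xu_m)(v-u_m/x)}\prod_{j<m}\frac{-x}{v-xu_j}\prod_{j>m}\frac1{v-u_j/x}.\tag{3.4}$$

The even powers of $Y$ in $\vartheta(Y)$ belong to $X^1$ and the odd powers to $X^0$. This proves the parity statement used in Sec. II. Equation (3.2) is the integral representation of Refs. [1,5] in different variables.

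The contour encloses the poles $x^{4m-1}u_j$ and excludes the poles $x^{1-4m}u_j$, for $m\ge0$. We take

$$\mathcal C=\mathcal C_{-1}-\mathcal C_0+\mathcal C_1,\qquad \mathcal C_s:\ |v|=x^{2s},\tag{3.5}$$

and call these the outer, middle and inner circles. No pole lies on them, so $G_\epsilon$ is analytic on the whole torus $|\xi_j|=1$.

The function $\Theta$ is antisymmetric in the $v_a$ and obeys

$$\Theta(\dots,x^2v_a,\dots)=(-1)^nx^{-1}\,\Xi\,v_a^{-n}\,\Theta(\dots,v_a,\dots).\tag{3.6}$$

Antisymmetry yields a rule that we use repeatedly:

$$\mathcal I[F]=0\quad\text{if }(v_a-x^{-2}v_{a+1})F\text{ is symmetric in }v_a,v_{a+1}.\tag{3.7}$$

By (3.2), the transition rate is

$$M_N=C_n^2\,\frac{\prod_{j<j'}|\gamma(u_j/u_{j'})|^2}{\prod_j\theta(-xu_j)}\;\|G\|^2,\qquad \|G\|^2=\sum_\epsilon|G_\epsilon|^2.\tag{3.8}$$

## IV. Transition rates

### A. Sum over spin orientations

Interchanging two neighboring spectral parameters, say $\xi_1$ and $\xi_2$, multiplies the vector $G$ by the six-vertex $R$-matrix acting on these two spins. This matrix is the identity on $++$ and $--$. On $(+-,-+)$ it is

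$$\begin{pmatrix}c&b\\ b&c\end{pmatrix},\qquad b=\frac{x(u_2-u_1)}{u_1-x^2u_2},\qquad c=\frac{(1-x^2)\xi_1\xi_2}{u_1-x^2u_2}.\tag{4.1}$$

To verify this, note that $w_1$ and $w_2$ equal $\xi_1(v-xu_2)$ and $\xi_2(u_1-xv)$ times a common factor symmetric in $u_1,u_2$. These two linear functions transform by (4.1). For $++$, the interchange changes $w_1(v_1)w_2(v_2)$ by $(v_1-x^2v_2)$ times a symmetric function, which drops out by (3.7). The case $--$ is immediate. The $R$-matrix obeys the Yang–Baxter equation and is unitary on the torus.

Let $\Lambda\subset\{1,\dots,N\}$ have $\ell$ elements, let $\Lambda'$ be its complement, and define

$$G^L_\Lambda=G_{+\cdots+-\cdots-}(\xi_\Lambda,\xi_{\Lambda'}),\qquad G^R_\Lambda=G_{-\cdots-+\cdots+}(\xi_{\Lambda'},\xi_\Lambda).$$

The order within each group is immaterial. By (4.1), $G^L_\Lambda=\lambda_\Lambda G$ and $G^R_\Lambda=\rho_\Lambda G$ for row vectors $\lambda_\Lambda,\rho_\Lambda$ built from $R$-matrices.

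By unitarity, $\lambda_\Lambda\rho_\Gamma^\dagger$ is the amplitude for carrying all plus signs from the right end to the left end while the order $(\Gamma',\Gamma)$ is converted into $(\Lambda,\Lambda')$. The conversion can be done with $|\Gamma\cap\Lambda|\,|\Gamma'\cap\Lambda'|$ interchanges. Each interchange moves at most one plus sign by one place, and $\ell(n+1)$ such moves are needed.

The amplitude therefore vanishes unless $\Gamma=\Lambda$. In that case every interchange contributes a factor $b$. For distinct $u_j$, the two families are thus dual bases up to normalization, and

$$\|G\|^2=\sum_\Lambda G^L_\Lambda\,\overline{G^R_\Lambda}\prod_{j\in\Lambda,\ j'\in\Lambda'}\frac{u_{j'}-x^2u_j}{x(u_j-u_{j'})}.\tag{4.2}$$

### B. Reduction to one determinant

Take $\Lambda=\{1,\dots,\ell\}$. Only the antisymmetric part of the rational integrand contributes to (3.3), and this part is an Izergin determinant [13]:

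$$\operatorname{Asym}\prod_{a<a'}(v_a-x^{-2}v_{a'})\prod_{a}\frac{\prod_{j<a}(u_j-xv_a)\prod_{a<j\le\ell}(v_a-xu_j)}{\prod_{j\le\ell}(v_a-xu_j)(v_a-u_j/x)}=\frac{\det\left[\dfrac1{(v_a-xu_j)(v_a-u_j/x)}\right]}{\prod_{j<j'\le\ell}(u_j-u_{j'})}.\tag{4.3}$$

Here Asym is the signed sum over permutations of the $v_a$.

For a proof, multiply both sides by $\prod_{a,j}(v_a-xu_j)(v_a-u_j/x)$. Both become polynomials of degree at most $\ell-1$ in $u_1$. At $u_1=xv_1$, each reduces to its own version with $\ell-1$ variables times

$$\prod_{a>1}x(v_1-v_a)(v_1-x^{-2}v_a)(v_1-xu_a).$$

By induction and antisymmetry, the two sides agree at the $\ell$ points $u_1=xv_a$ and are therefore equal.

Denote the right side of (4.3), multiplied by $\xi_1\cdots\xi_\ell$, by $Z(v)$. Then

$$G^L_\Lambda=\frac{(x^{-1}-x)^\ell}{\ell!}\oint_{\mathcal C}\prod_a\frac{dv_a}{2\pi iv_a}\,\frac{v_a^2\,\mu(v_a)}{\prod_{j>\ell}(v_a-u_j/x)}\;\Theta(v)\,Z(v).\tag{4.4}$$

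The same expression gives $G^R_\Lambda$ if each $1/(v_a-u_j/x)$ with $j>\ell$ is replaced by $-x/(v_a-xu_j)$.

Complex conjugation amounts to inverting all $v_a$ and $\xi_j$, and it preserves (3.5). Under this inversion $\mu$ is invariant and, with $\eta=(-1)^{\ell(\ell-1)/2}$,

$$\Theta\to\eta\,\Theta\prod_av_a^{-\ell},\qquad Z\to\eta\,Z\prod_av_a^2\prod_{j\le\ell}u_j^\ell,\qquad \frac{-x}{v-xu_j}\to\frac{v\,u_j}{v-u_j/x}.$$

The powers of $v_a$ recombine into those of (4.4), and we obtain

$$\overline{G^R_\Lambda}=\Xi^{2\ell}\,G^L_\Lambda.\tag{4.5}$$

Next we use Macdonald's identity of type $A_{n-1}$, in the determinant form given by Rosengren and Schlosser [14]:

$$(x^2;x^2)^n\,\theta\!\left(\frac{x\,v_0\cdots v_\ell}{\Xi}\right)\prod_{0\le a<a'\le\ell}v_{a'}\,\theta(v_a/v_{a'})=\det_{0\le a,\nu\le\ell}\left[\phi_\nu(v_a)\right],$$

$$\phi_\nu(v)=\sum_{m\in\mathbb Z}(-1)^{nm}\,x^{nm^2+(2\nu+1-n)m}\,\Xi^{-m}\,v^{\nu+nm}.\tag{4.6}$$

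At $v_0=-1$ the left side is $\pm(x^2;x^2)^\ell\,\Theta(v)$. The integrand of (4.4) is thus a product of two determinants and of one-variable factors. Expanding the determinant in $Z$ and integrating row by row gives

$$G^L_\Lambda=\pm\left[\frac{x^{-1}-x}{(x^2;x^2)}\right]^\ell\frac{\xi_1\cdots\xi_\ell}{\prod_{j<j'\le\ell}(u_j-u_{j'})}\;\det\mathcal D.\tag{4.7}$$

The $n\times n$ matrix $\mathcal D$ has the entries $\mathcal D_{0\nu}=\phi_\nu(-1)$ and

$$\mathcal D_{j\nu}=\oint_{\mathcal C}\frac{dv}{2\pi i}\,\frac{v\,\mu(v)\,\phi_\nu(v)}{(v-xu_j)(v-u_j/x)\prod_{j'>\ell}(v-u_{j'}/x)},\qquad 1\le j\le\ell.\tag{4.8}$$

Each of these is the integral over the outer circle minus the residue at $v=xu_j$.

### C. Absence of accidental zeros

We now prove that **$G\ne0$ at every point of the torus**, including points where some $u_j$ coincide. The idea is to show that $G=0$ would force an integral with positive integrand to vanish. For $n=1$ we simply have $G=\vartheta(1/\Xi)>0$, so let $n\ge2$.

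Consider words consisting of the letters $\psi_1^{\epsilon_1},\dots,\psi_N^{\epsilon_N}$ in this order, with auxiliary letters $\mathsf e,\mathsf f$ inserted anywhere. The letters $\psi^+,\mathsf e,\mathsf f$ must total $\ell$. They are assigned the variables $v_1,\dots,v_\ell$ from left to right.

A letter $\psi^+_m$ contributes $w_m(v)$. An auxiliary letter standing between $\psi_m$ and $\psi_{m+1}$ contributes

$$\prod_{j\le m}\frac{-x}{v-xu_j}\prod_{j>m}\frac1{v-u_j/x},$$

with an extra factor $1/v$ in the case of $\mathsf f$. The value of a word is $\mathcal I$ applied to the product of these contributions. Words without auxiliary letters are the components $G_\epsilon$. The auxiliary letters play the role of two Chevalley generators inserted in the trace, but we need only the following elementary relations.

Inside any word,

$$\mathsf e\,\psi_j^-+x^{-1}\psi_j^-\mathsf e=\xi_j\psi_j^+,\qquad \mathsf f\,\psi_j^-+x\,\psi_j^-\mathsf f=x\,\xi_j^{-1}\psi_j^+,\tag{4.9}$$

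$$\mathsf e\,\psi_j^++x\,\psi_j^+\mathsf e=0,\qquad \mathsf f\,\psi_j^++x^{-1}\psi_j^+\mathsf f=0,\qquad \mathsf e\mathsf f-x^2\,\mathsf f\mathsf e=0.\tag{4.10}$$

Equations (4.9) are partial-fraction identities. In each of the equations (4.10), the left side is $(v_a-x^2v_{a+1})$ times a symmetric function, so (3.7) applies.

An auxiliary letter can also be moved from one end of a word to the other:

$$w\,\mathsf e=x^2\,\mathsf e\,w,\qquad w\,\mathsf f=x^{-2}\,\mathsf f\,w.\tag{4.11}$$

To see this, note that the contour reduces to the inner circle for a letter at the right end, and to the outer circle for a letter at the left end. In the first case substitute $v=x^4v'$. This has four effects:

- By (3.6), $\Theta$ acquires the factor $x^{-2-2n}\,\Xi^2v'^{-N}$.
- The product $\mu(v)\prod_j[-x/(v-xu_j)]$ becomes $\Xi^{-2}v'^N\mu(v')\prod_j(v'-u_j/x)^{-1}$.
- Each of the $\ell-1$ factors $v_a-x^{-2}v$ becomes $-x^2(v'-x^{-2}v_a)$. The signs cancel when $v'$ is moved to the first place in $\Theta$.
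- The measure $v\,dv$ gives $x^8$.

The net factor is $x^2$ for $\mathsf e$. The additional $1/v$ makes it $x^{-2}$ for $\mathsf f$.

Suppose now that $G=0$ at some point. We show by induction on the number of auxiliary letters that all words vanish there. Assume this for words with fewer than $r+s$ auxiliary letters. The right sides of (4.9) then drop out, and it suffices to consider a word $\mathsf f^s\mathsf e^rw$. Here $w$ contains $\ell-r-s$ letters $\psi^+$ and $n+1+r+s$ letters $\psi^-$.

If $r>0$, carry the last $\mathsf e$ through $w$, back to the left end, and through $\mathsf f^s$. The word returns to itself multiplied by

$$x^{-2-2r-2s}\cdot x^2\cdot x^{2s}=x^{-2r}.$$

If $r=0$, the same operation on $\mathsf f$ gives $x^{2+2s}\cdot x^{-2}=x^{2s}$. Neither factor equals 1, so the word vanishes. This completes the induction.

In particular, $(\mathsf e+x^{-2}\mathsf f)^\ell\,\psi_1^-\cdots\psi_N^-$ must vanish. In this combination all variables run over the outer circle, and $F$ is symmetric. We may therefore use [15]

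$$\operatorname{Asym}\prod_{a<a'}(v_a-x^{-2}v_{a'})=\prod_{j=1}^\ell\frac{1-x^{-2j}}{1-x^{-2}}\prod_{a<a'}(v_a-v_{a'}).$$

Put $v_a=y_a/x^2$ with $|y_a|=1$ and apply (3.6). Three identities hold on the unit circle:

$$\frac{\mu(y/x^2)}{\prod_j(1-xu_j/y)}=\prod_j\frac1{|(xy/u_j;x^4)|^2}\equiv\mu_+(y),\tag{4.12}$$

$$(1+1/y)\,\theta(-y)=|(-y;x^2)|^2,\qquad y(y-y')\,\theta(y'/y)=-yy'\,|(y'/y;x^2)|^2.$$

The remaining powers of each variable are $y_a^{2-n}$ from the one-variable factors and $y_a^{n-2}$ from the pairs, and they cancel. The combination is therefore a nonzero constant times

$$\oint\prod_a\frac{dy_a}{2\pi iy_a}\,\mu_+(y_a)\,|(-y_a;x^2)|^2\prod_{a<a'}|(y_{a'}/y_a;x^2)|^2\;\vartheta\!\left(\frac{y_1\cdots y_\ell}{\Xi}\right).\tag{4.13}$$

The integrand is positive almost everywhere, so this cannot vanish. Hence $G\neq0$.

On the unit circle, $|\gamma(z)|^2/|1-z|^2$ is analytic and positive. Equation (3.8) therefore gives

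$$\boxed{M_N(\xi)=R_N(\xi)\prod_{j<j'}|u_j-u_{j'}|^2,\qquad R_N\text{ analytic and strictly positive on the torus.}}\tag{4.14}$$

## V. Energy-momentum relations

We need the extrema of $E$ at fixed $P=Q$, for $N\ge4$. Since $e(p)$ is even and has period $\pi$, it suffices to take $0\le Q\le\pi/2$ and to regard the $p_j$ modulo $\pi$. The constraint then defines a connected torus of dimension $N-1$, on which $E$ fills an interval $[\omega_L(Q),\omega_U(Q)]$.

From (2.1),

$$e'(p)^2=\frac{I^2k^4}{1+k'^2+\tan^2p+k'^2\cot^2p}.\tag{5.1}$$

Define $p_c<\pi/4$ by $\tan^2p_c=k'$. Then $e''>0$ on $[0,p_c)$, $e''<0$ on $(p_c,\pi/2]$, and $e'''(p_c)\ne0$. On $[0,\pi/2]$, the velocity at $p$ is attained again only at $\tilde p$, where $\tan p\,\tan\tilde p=k'$.

**Upper boundary.** Write $p_j=\pi/2+\delta_j$ with $|\delta_j|\le\pi/2$. The energy decreases strictly with each $|\delta_j|$, and the constraint implies $\sum_j|\delta_j|\ge Q$. If this inequality is strict, replacing $\delta_j$ by $Q|\delta_j|/\sum_{j'}|\delta_{j'}|$ raises the energy. A maximum therefore has $\delta_j\ge0$ and $\sum_j\delta_j=Q$, apart from the mirror image at $Q=\pi/2$.

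For $\delta+\delta'\le\pi/2$ we have $\sin^2\delta+\sin^2\delta'\ge2\sin^2[(\delta+\delta')/2]$. Together with the strict concavity of the square root, this shows that averaging two unequal $\delta_j$ raises the energy. All $\delta_j$ are thus equal, and

$$\omega_U(Q)=NI\sqrt{1-k^2\sin^2(Q/N)}.\tag{5.2}$$

The maximum is nondegenerate because $e''<0$ there.

**Spectral threshold.** By the same rescaling argument, a minimum has $p_j\ge0$ and $\sum_jp_j=Q$. All its velocities are equal. At most one momentum exceeds $p_c$, since two such momenta would give a direction of descent. The momenta cannot all equal $p_c$, since the cubic term in the expansion of $E$ then takes both signs. Two types of configuration remain:

(i) All momenta equal $Q/N<p_c$.

(ii) There are $N-1$ momenta equal to some $p<p_c$, and one equal to $\tilde p$.

Type (i) is nondegenerate. Type (ii) requires $Q=h(p)$, where

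$$h(p)=(N-1)p+\tilde p,\qquad h(0)=\frac\pi2,\qquad h'(p)=N-1-\frac{k'I^2}{e(p)^2}.\tag{5.3}$$

The derivative $h'$ is strictly increasing. Consider the energy $\mathcal E(s)=(N-1)e(s)+e(Q-(N-1)s)$. Near $s=p$, its derivative has the sign of $Q-h(s)$, and

$$\mathcal E''(p)=(N-1)\,e''(\tilde p)\,h'(p).$$

If $h'(p)\ge0$, then $\mathcal E$ decreases to the right of $p$, and there is no minimum. Hence $h'(p)<0$ and $\mathcal E''(p)>0$. Relative displacements of the $N-1$ equal momenta decouple from this mode and have curvature $e''(p)>0$.

**Every global minimum is therefore nondegenerate.** A type (ii) local minimum is unique for given $Q$. If it exists at all, it does so on an interval ending at $Q=\pi/2$.

Where both types exist,

$$\frac{d}{dQ}\left(E_{\rm (i)}-E_{\rm (ii)}\right)=e'(Q/N)-e'(p)>0,$$

because $p<Q/N<p_c$. So once type (ii) is the lowest, it remains so for larger $Q$. It is thus the lowest either nowhere or on an interval $Q_N\le Q\le\pi/2$ with $Q_N>0$.

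The second case occurs exactly when $(N-1)e(0)+e(\pi/2)\le Ne(\pi/2N)$. After squaring, this is a quadratic inequality in $k'$ with one root at $k'=1$. It reduces to

$$k'\le k'_N=\frac{N^2\sin^2(\pi/2N)-1}{2N-1-N^2\sin^2(\pi/2N)}.\tag{5.4}$$

For four spinons, $k'_4=(7-4\sqrt2)/(4\sqrt2-1)$. The threshold is $\omega_L=Ne(Q/N)$ in regime (i) and $\omega_L=(N-1)e(p)+e(\tilde p)$ in regime (ii).

## VI. Dynamic structure factor

### A. Exact result for $S^{(2n)}_{xx}(Q,\omega)$

Combining (3.8), (4.2), (4.5) and (4.7) gives $M_N=\sum_\Lambda\mathcal A_n(\xi_\Lambda,\xi_{\Lambda'})$, where

$$\mathcal A_n=C_n^2\left[\frac{(x^{-1}-x)\,\Xi}{(x^2;x^2)}\right]^{2\ell}\frac{\prod_{j<j'}|\gamma(u_j/u_{j'})|^2}{\prod_j\theta(-xu_j)}\;\frac{u_1\cdots u_\ell}{\prod_{j<j'\le\ell}(u_j-u_{j'})^2}\prod_{j\le\ell<j'}\frac{u_{j'}-x^2u_j}{x(u_j-u_{j'})}\;(\det\mathcal D)^2.\tag{6.1}$$

The double zeros of $|\gamma|^2$ cancel all apparent poles, so $\mathcal A_n$ is analytic on the torus. The measure and the delta functions in (2.3) are symmetric. All $\binom N\ell$ terms therefore contribute equally, and

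$$\boxed{S^{(2n)}_{xx}(Q,\omega)=\frac{\pi^2}{(n-1)!\,(n+1)!}\oint[d\xi]\;\mathcal A_n(\xi)\,\delta(\omega-E)\,\delta_{2\pi}(Q-P).}\tag{6.2}$$

No spin sum and no multiple auxiliary integral remains. The matrix $\mathcal D$ is given by (4.6) and (4.8). For $n=1$ we have $\det\mathcal D=\vartheta(1/\Xi)$, and (6.2) reduces to the 2-spinon result of Refs. [2,3].

Since $E\ge2nIk'$, only the terms with $n\le\omega/(2Ik')$ contribute to (1.2). At every $(Q,\omega)$, the complete structure factor is thus a finite sum of the expressions (6.2).

### B. Line shapes and singularity structure

In terms of momenta, (4.14) says that the integrand of (2.3) is $\prod_{j<j'}\sin^2(p_j-p_{j'})$ times a positive analytic function. Consequently, $S^{(N)}_{xx}(Q,\omega)$ is supported on the entire interval $[\omega_L,\omega_U]$. No selection rule removes any part of the continuum.

Each boundary is attained at finitely many nondegenerate extrema, whose contributions add. Near one of them, with energy $\omega_0$, the Morse lemma gives coordinates $z\in\mathbb R^{N-1}$ in which $E-\omega_0=\pm|z|^2$. The leading term of the rate is a nonzero, nonnegative homogeneous polynomial in $z$. Its degree $d$ is twice the number of coinciding pairs of momenta. Radial integration gives

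$$S^{(N)}_{xx}\simeq A\,|\omega-\omega_0|^{(N+d-3)/2},\qquad A>0.$$

If all momenta coincide, $d=N(N-1)$. For type (ii), $d=(N-1)(N-2)$. For every $n\ge2$ and every $\Delta<-1$ we obtain

$$S^{(2n)}_{xx}\simeq A_U\,(\omega_U-\omega)^{2n^2-3/2}\qquad\text{for all }Q,\tag{6.3}$$

$$S^{(2n)}_{xx}\simeq A_L\times\begin{cases}(\omega-\omega_L)^{2n^2-2n-1/2}&\text{if }k'\le k'_{2n}\text{ and }Q_{2n}\le Q\le\pi/2,\\[2pt](\omega-\omega_L)^{2n^2-3/2}&\text{otherwise.}\end{cases}\tag{6.4}$$

The amplitudes $A_U$ and $A_L$ are strictly positive. The same boundaries and exponents apply at $\pm Q$ modulo $\pi$, although the amplitudes at $Q$ and $\pi-Q$ generally differ.

The two exponents are $13/2$ and $7/2$ for four spinons, and $33/2$ and $23/2$ for six. Setting $n=1$ gives the square-root cusp and square-root divergence found in Ref. [2]. The exponent in (6.3) coincides with the one found at the isotropic point in Ref. [7].

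The higher sectors differ from the 2-spinon sector in two ways. First, their second threshold regime exists only for sufficiently weak anisotropy, as specified by (5.4). Second, the minimizing configuration jumps at $Q_N$. When $Q_N<\pi/2$, the threshold therefore has a kink there, with its slope dropping from $e'(Q_N/N)$ to $e'(p)$.

### C. Ising limit

Let $x\to0$ at fixed $n$. All estimates below are uniform on the torus. The factor multiplying $\|G\|^2$ in (3.8) becomes $\prod_{j<j'}|u_j-u_{j'}|^2\,[1+O(x)]$.

Split $G_\epsilon$ according to (3.5), with $v_a=x^{2s_a}y_a$ and $|y_a|=1$. By (3.6), $\Theta(v)$ is a monomial times $\Theta(y)$, and

$$\Theta(y)\to\prod_a(1+y_a)\prod_{a<a'}(y_a-y_{a'}).$$

Include this monomial in $v^2\mu(v)w_m(v)$. Up to constant phases and factors $1+O(x)$, a single variable then contributes

$$x^{m+2n-3}y^{1-n}\ \ \text{(outer)},\qquad x^{2n-1}y^{2-m}\ \ \text{(middle)},\qquad x^{2n+2-m}y^{2-n}\ \ \text{(inner)}.$$

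A pair $a<a'$ contributes $O(x^{2s_{a'}-2})$, with an additional $x^{-2}$ if $a$ is outer and $a'$ is inner. Let $\mathcal N$ be the number of such pairs, and put $d_a=m_a-a\in[0,n+1]$. The term is then $O(x^\kappa)$, with

$$\kappa=n^2-1+\sum_{\rm outer}(d_a-a)+\sum_{\rm inner}(a+1-d_a)-2\mathcal N.$$

Let $r_-,r_0,r_+$ count the outer, middle and inner variables. Counting pairs of variables gives

$$\sum_{\rm outer}a+\sum_{\rm inner}(n-a)+2\mathcal N\le\binom n2-\binom{r_0+1}2+r_-r_+.$$

With $\kappa_n=(n-1)(n+2)/2$, it follows that

$$\kappa\ge\kappa_n-r_-r_++\binom{r_0+1}2+\sum_{\rm outer}d_a+\sum_{\rm inner}(n+1-d_a).\tag{6.5}$$

For $G^L$, all $d_a$ vanish, and only the all-outer term reaches the order $x^{\kappa_n}$. Its leading part is the coefficient of $\prod_ay_a^{n-a}$ in $\Theta(y)$, which tends to 1. By (4.5), both $G^L$ and $G^R$ have modulus $x^{\kappa_n}[1+O(x)]$.

We now use $r_-r_+\le\lfloor\ell^2/4\rfloor$ and $\oint[d\xi]\prod_{j<j'}|u_j-u_{j'}|^2=N!$. For all $n\ge2$ this gives

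$$2x^{(n-1)(n+2)}\,[1+O(x)]\;\le\;W_{2n}\;\le\;O\!\left(x^{(n-1)(n+2)-2\lfloor(n-1)^2/4\rfloor}\right).\tag{6.6}$$

The order in $1/\Delta$ at which a sector first appears thus grows quadratically with $n$.

The lower bound is attained for $n=2$ and $n=3$. Terms with $r_-r_+=0$ reach the order $x^{\kappa_n}$ only in $G^L$ and $G^R$, by (6.5). This settles $n=2$.

For $n=3$, the only other terms not already $O(x^{\kappa_3+1})$ have $v_1$ outer and $v_2$ inner. Their order is $\kappa_3-1+d_1+(4-d_2)$. By (4.12) and its mirror image for the inner circle, their integrand is proportional to

$$\Theta(y)\,\frac{\mu_+(y_1)\,\mu_+(y_2)}{y_1y_2}\,[1+O(x)].$$

The leading part is antisymmetric and integrates to zero, which gains one power of $x$. This suffices unless $d_1=0$ and $d_2=4$. In that case the bracket is

$$\frac{1-x^2y_2/y_1}{(1-x^3u_1/y_1)(1-x^3y_2/u_6)}=1+O(x^2),$$

which gains two powers. All components other than $G^L$ and $G^R$ are therefore $O(x^{\kappa_3+1})$.

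We conclude that

$$M_4=2x^4\prod_{j<j'}|u_j-u_{j'}|^2\,[1+O(x)],\qquad M_6=2x^{10}\prod_{j<j'}|u_j-u_{j'}|^2\,[1+O(x)].\tag{6.7}$$

Since $x\simeq1/(2|\Delta|)$, the weights are

$$W_4\simeq\frac1{8\Delta^4},\qquad W_6\simeq\frac1{512\,\Delta^{10}}.\tag{6.8}$$

The first value agrees with the perturbative result $1/(16\Delta^4)$ of Ref. [7], where the total weight is normalized to $1/2$. This is an independent check of the normalization of (3.2). It is smaller than the relative order $x^2$ reported in Ref. [5]. We expect the lower bound in (6.6) to be attained for $n\ge4$ as well, but have not proved it.

### D. Experiments

The $N$-spinon continuum lies within $NIk'\le\omega\le NI$. For $k'>N/(N+2)$ it therefore overlaps no other sector. Equations (6.2)–(6.4) then describe an isolated band of the full structure factor, together with both of its edges.

For the anisotropies $7\lesssim|\Delta|\lesssim10$ used in Ref. [2] to describe $\mathrm{CsCoCl_3}$ and $\mathrm{CsCoBr_3}$, the 4-spinon band lies above the 2-spinon band. The leading term (6.8) puts its share of the intensity below $10^{-4}$. Higher spinon sectors of the pure $XXZ$ chain thus cannot account for the line-shape asymmetry observed in those compounds. The threshold kink and the exponent $7/2$ require the weaker anisotropies $k'<k'_4$.
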